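# Optimal Prophet Inequalities with Cancellation Costs for Linear Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the buyback model, an online decision-maker may revoke an accepted request of value $x$ for a fee $fx$. Ekbatani, Niazadeh, Nuti and Vondrák determined the optimal prophet inequality in this model for a single item and asked what happens under a matroid constraint. We answer this question for every matroid representable over a field and every $f\ge 5/3$. The optimal competitive ratio is $\frac{1+f}{1+2f}$, exactly as for a single item. No analysis through the ex-ante relaxation can reach this constant. Our second result concerns irrevocable decisions: we show that Hill's prophet region for bounded values, and with it the additive inequality of Hill and Kertz, extends to every linear matroid.

Both results come from one method for transferring quantile arguments from a single item to a matroid. We assign $d$ "quantiles" to a random subspace of a $d$-dimensional space and prove a product inequality for them. We then design a policy that runs in any known arrival order but can be analyzed as if values arrived in increasing order.

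## 1. Introduction

The classic prophet inequality says that an online rule selecting one of several independent values can earn half of the expected maximum (Krengel and Sucheston 1978, Samuel-Cahn 1984). Kleinberg and Weinberg (2012) proved that the same constant holds when the rule selects an independent set of a matroid. With irrevocable decisions, a matroid is therefore no harder than a single item.

Many allocation decisions can be undone at a price. Ekbatani et al. (2024) studied the single-item problem when cancelling a value $x$ costs $fx$. They determined the optimal ratio $\alpha(f)$ for every $f$, and found that $\alpha(f)=\frac{1+f}{1+2f}$ for $f\ge1$. They left the matroid case open.

Their proof relies on two features of a single item. The prophet is described by one distribution function, so every value has a quantile. Also, the hardest instances present their values in increasing order. Neither feature has an evident analog for matroids. Different parts of a matroid operate at different scales, and elements in one part can jointly block elements in another.

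**Problem statement & model:** A *linear matroid* of rank $d$ is given by nonzero vectors $u_1,\dots,u_n$ spanning a $d$-dimensional space $V$ over an arbitrary field. This class includes uniform, partition, laminar, graphic and transversal matroids.

The elements arrive in the known order $1,\dots,n$. Element $i$ reveals a value $X_i\ge0$. The values are independent, with known distributions and finite means. The policy accepts or permanently rejects each element on arrival. It may cancel a held element $j$ at any time, forfeiting its value and paying $fX_j$. The held vectors must always be linearly independent. The net reward is the value held at the end minus all fees.

We write $\mathrm{ALG}$ for the expected net reward of the optimal online policy, which exists by backward induction. We write $\mathrm{OPT}$ for the expected maximum value of an independent set. Our question is the following:

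> *Does the option to cancel improve the optimal prophet inequality for a matroid by as much as it does for a single item?*

**Our main contributions:**

**(i) Optimal competitive ratio for linear matroids.**

> **[Main Result I]** For every linear matroid and every $f\ge5/3$, we have $\mathrm{ALG}\ge\frac{1+f}{1+2f}\,\mathrm{OPT}$. The constant is best possible.

For example, the optimal ratio at $f=2$ is $3/5$, whereas the Kleinberg–Weinberg theorem gives $1/2$. Any argument that bounds the prophet by the ex-ante relaxation, as contention resolution schemes do, gives less than $0.553$ (Section 3).

**(ii) The prophet region for bounded values.**

> **[Main Result II]** Suppose that decisions are irrevocable and all values lie in $[0,1]$. For every linear matroid of rank $d$, the quantities $x=\mathrm{ALG}/d$ and $y=\mathrm{OPT}/d$ satisfy $y\le 2x-x^2$. In particular, $\mathrm{OPT}-\mathrm{ALG}\le d/4$. Both bounds are tight for every $d$.

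The case $d=1$ is due to Hill (1983) and Hill and Kertz (1981).

We do not settle the matroid question in full. The range $f<5/3$ and non-representable matroids remain open. Our policy also uses the arrival order, and we make no claim about its running time.

**Overview of our techniques:**

*Quantiles of a random subspace.* For one item, the quantile of a level $v$ is the probability that no value exceeds $v$. For a linear matroid, we consider the span of the elements with value above $v$. For each subspace $U$, we measure the expected dimension of $U$ that this span leaves uncovered. The lower convex envelope of these measurements has $d$ slopes, which we use as the quantiles of $v$. For one item, quantiles of independent groups multiply. Lemma 3 gives an inequality that replaces this identity.

*A sweep over values.* We construct the accepted set by processing elements from the lowest value to the highest. Whenever a conflict appears, we discard the conflicting element that arrives last in real time. This makes the construction implementable online. It also keeps the state of the sweep independent of all higher values.

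*A scalar inequality.* These tools bound the reward at each level by a sum of $d$ single-item expressions. What remains is an inequality in two real variables, whose error terms cancel when we integrate over levels.

### 1.1. Further Related Work

*Buyback.* The model originates with Babaioff et al. (2009) and Constantin et al. (2009). For adversarial values, Ashwinkumar and Kleinberg (2009) determined the optimal randomized ratio for matroids. We take two ideas from Ekbatani et al. (2024). The first is to split variables and simulate a lower value by randomized acceptance. The second is their threshold-greedy rule, which waits for a quantile threshold and then makes every profitable swap. Our policy generalizes that rule.

*Matroid prophet inequalities.* Reserving a chain of flats for valuable elements goes back to Feldman et al. (2016). Lee and Singla (2018) proved the ratio $1/2$ against the ex-ante relaxation. Kalantarzadeh and Pashkovich (2026), MacRury et al. (2026) and Abdi et al. (2026c) derive thresholds from weighted principal partitions. Those works treat irrevocable decisions and decompose an additive weight on the elements. We decompose an expected rank function, which retains the exact value of the prophet.

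*Subspace methods.* The construction in Lemma 2 is a standard Harder–Narasimhan filtration (Harder and Narasimhan 1975), closely related to principal partitions (Fujishige 2009). Uncrossing over subspaces was used for the secretary problem on linear matroids by Abdi et al. (2026a) and Bérczi et al. (2026). Abdi et al. (2026b) match the rank-one constants on all matroids for the secretary and single-sample problems, without cancellations.

## 2. Characterizing the Optimal Competitive Ratio

This section proves the positive part of Main Result I.

**Theorem 1 (Optimal Competitive Ratio – Lower bound).** *For every linear matroid and every $f\ge5/3$, we have $\mathrm{ALG}\ge\frac{1+f}{1+2f}\,\mathrm{OPT}$.*

For sets of vectors or subspaces $S$ and $T$, let $S+T$ be their joint span and $r(S)$ the dimension of the span of $S$. Put $r(S\mid T)=r(S+T)-r(T)$. This quantity can only decrease when $T$ grows.

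### 2.1. Reduction to small two-point distributions

An instance is *$\varepsilon$-atomic* if it consists of finitely many elements, called *atoms*, of the following form. Atom $a$ has a fixed value $w_a>0$ and is *active* independently with probability at most $\varepsilon$. Only active atoms can be accepted. Let $R_v$ be the set of active atoms with value greater than $v$. By the greedy algorithm, the prophet earns

$$
\int_0^\infty \mathbb E\,r(R_v)\,dv. \tag{1}
$$

**Proposition 1.** *Fix an instance and $\delta>0$. There is a number $\bar w$ such that, for every $\varepsilon>0$, some $\varepsilon$-atomic instance in $V$ has values at most $\bar w$, prophet value at least $\mathrm{OPT}-\delta$, and optimal online value at most $\mathrm{ALG}$. The same holds with irrevocable decisions. If all $X_i\le1$, we can take $\bar w=1$.*

*Proof.* For a large integer $q$, let $X_i'=B_i\min\{\lfloor qX_i\rfloor/q,\;q\}$, where the $B_i$ are independent Bernoulli variables of mean $1-1/q$. Then $X_i'\le X_i$. Choose $q$ so that $\sum_i\mathbb E[X_i-X_i']\le\delta$.

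For each positive $w$ in the support of $X_i'$, create an atom with vector $u_i$, value $w$ and probability
$$p=\Pr[X_i'=w]\,/\,\Pr[X_i'\le w]<1.$$
Replace it by $k$ copies of probability $1-(1-p)^{1/k}$, with $k$ large enough that this is at most $\varepsilon$. The largest active value among the atoms of $i$ has the law of $X_i'$. Hence the prophet loses at most $\delta$. Let the atoms of $i$ arrive consecutively, in the position of $i$.

We can simulate any policy for the atomic instance. On seeing $X_i$, draw $B_i$ and sample the atoms of $i$ conditionally on their largest active value being $X_i'$. Feed them to the simulated policy and copy its cancellations. After these atoms, it holds at most one of them. If that atom has value $w$, accept $i$ with probability $w/X_i$, using a fresh coin.

The vectors we hold are among those held in the simulation, so they are independent. Averaging over the coin, element $i$ contributes exactly what its atom contributes, namely $w$ or $-fw$. The other atoms of $i$ contribute at most zero in the simulation. ∎

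### 2.2. Quantiles of a random subspace

Let $S$ be a random subspace of $V$ taking finitely many values. A random set of atoms is identified with its span. For a fixed subspace $U$, define

$$
K_S(U)=\mathbb E\,r(U\mid S).
$$

This function takes finitely many values. Let $\varphi_S:[0,d]\to\mathbb R$ be the lower convex envelope of the points $(\dim U,K_S(U))$, where $U$ ranges over *all* subspaces of $V$.

**Definition 1 (Quantiles).** The *quantiles* of $S$ are the slopes $k_i(S)=\varphi_S(i)-\varphi_S(i-1)$ for $1\le i\le d$. A subspace is a *$t$-minimizer for $S$* if it minimizes $K_S(U)-t\dim U$.

For $d=1$, the only quantile is $\Pr[S=0]$. In general, $K_S(U)\ge0$ and $K_S(V)-K_S(U)\le d-\dim U$. It follows that

$$
0\le k_1(S)\le\dots\le k_d(S)\le1,
\qquad
\sum_{i=1}^d\bigl(1-k_i(S)\bigr)=\mathbb E\,r(S). \tag{2}
$$

By convexity, a subspace $U$ of dimension $z$ is a $t$-minimizer exactly when

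$$
K_S(U)=\varphi_S(z),\qquad k_i(S)\le t\ \text{ for } i\le z,\qquad k_i(S)\ge t\ \text{ for } i>z. \tag{3}
$$

**Lemma 1 (Uncrossing).** *Suppose that $S\subseteq S'$ always and that $t\le t'$. If $U$ is a $t$-minimizer for $S$ and $U'$ is a $t'$-minimizer for $S'$, then $U\cap U'$ is a $t$-minimizer for $S$.*

*Proof.* We have

$$
\begin{aligned}
K_S(U)-K_S(U\cap U')&=\mathbb E\,r\bigl(U\mid (U\cap U')+S\bigr)\\
&\ge \mathbb E\,r(U\mid U'+S')=K_{S'}(U+U')-K_{S'}(U')\\
&\ge t'\bigl(\dim(U+U')-\dim U'\bigr)\\
&\ge t\bigl(\dim U-\dim(U\cap U')\bigr).
\end{aligned}
$$

The last step uses the dimension formula for subspaces. ∎

**Lemma 2.**

*(i) If $S\subseteq S'$ always, then $k_i(S')\le k_i(S)$ for every $i$.*

*(ii) Let $\tau_1<\dots<\tau_p$ be the distinct quantiles of $S$, and let $e_h$ be the number of quantiles that are at most $\tau_h$. There is a chain $0=U_0\subset U_1\subset\dots\subset U_p=V$ in which $U_h$ is a $\tau_h$-minimizer of dimension $e_h$.*

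*Proof.* (i) Let $t$ be a quantile of neither $S$ nor $S'$, and take $t$-minimizers $U$ for $S$ and $U'$ for $S'$. By (3), all $t$-minimizers for $S$ have the same dimension. Lemma 1 therefore gives $U\subseteq U'$. So $S'$ has at least as many quantiles below $t$ as $S$ has. This holds for all but finitely many $t$, which proves the claim.

(ii) Each $e_h$ is a vertex of the envelope, so some $U_h$ of dimension $e_h$ satisfies $K_S(U_h)=\varphi_S(e_h)$. It is a $\tau_h$-minimizer by (3). For $h<p$, it is also a $t$-minimizer for any $t\in(\tau_h,\tau_{h+1})$. By Lemma 1, so is $U_h\cap U_{h+1}$. This intersection then has dimension $e_h$, so $U_h\subseteq U_{h+1}$. ∎

To motivate the next lemma, take $d=1$ and let $L$ and $W$ be independent. If $W$ has quantile $t$ and $L+W$ has quantile $s$, then $L$ has quantile $s/t$. The expected rank that $W$ adds to $L$ is therefore $s/t-s$. In every dimension, the corresponding sum is a lower bound.

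**Lemma 3 (Product Inequality).** *Let $L$ and $W$ be independent random subspaces and let $S=L+W$. Put $s_i=k_i(S)$ and $t_i=k_i(W)$. Let $\kappa>0$, and let $Z$ be a $\kappa$-minimizer for $S$ of dimension $z$. Then*

$$
\mathbb E\,r(W\mid Z+L)\ \ge\ \sum_{i>z}s_i\Bigl(\frac1{t_i}-1\Bigr).
$$

*Proof.* For $i>z$ we have $t_i\ge s_i\ge\kappa$, so the sum is well defined. Take the chain $(U_h)$ of Lemma 2(ii) for $W$, with its slopes $\tau_h$ and dimensions $e_h$, and set $e_0=0$. Define

$$
\lambda_h=\mathbb E\,r(U_h\mid U_{h-1}+Z+L),\qquad
\mu_h=\mathbb E\,r(U_h\mid U_{h-1}+Z+S).
$$

The sums of the $\lambda_h$ and of the $\mu_h$ are the expected codimensions of $Z+L$ and $Z+S$. Hence

$$
\mathbb E\,r(W\mid Z+L)=\sum_h(\lambda_h-\mu_h). \tag{4}
$$

Condition on $L$, and let $Q=U_h\cap(U_{h-1}+Z+L)$. Since $W$ is independent of $L$ and $U_h$ is a $\tau_h$-minimizer for $W$,

$$
\mathbb E\bigl[r(U_h\mid U_{h-1}+Z+S)\ \big|\ L\bigr]
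\le K_W(U_h)-K_W(Q)\le\tau_h(\dim U_h-\dim Q).
$$

The last expression equals $\tau_h\, r(U_h\mid U_{h-1}+Z+L)$. Averaging over $L$ gives

$$
\mu_h\le\tau_h\lambda_h. \tag{5}
$$

Next, let $\sigma_h$ be the sum of the $s_i$ with $i>z$ and $e_{h-1}<i\le e_h$. We have $K_S(Z)=\varphi_S(z)$, and $\varphi_S$ is nondecreasing. Therefore

$$
\mu_1+\dots+\mu_h=K_S(U_h+Z)-K_S(Z)
\ge\varphi_S(\max\{e_h,z\})-\varphi_S(z)=\sigma_1+\dots+\sigma_h. \tag{6}
$$

If $\tau_1=0$, then (5) and (6) give $\mu_1=\sigma_1=0$, and we drop the nonnegative term $h=1$ from (4). For the remaining indices, the weights $1/\tau_h-1$ are nonnegative and decreasing. Applying (5), and then summation by parts with (6), we obtain

$$
\mathbb E\,r(W\mid Z+L)\ge\sum_{h:\tau_h>0}\mu_h\Bigl(\frac1{\tau_h}-1\Bigr)
\ge\sum_{h:\tau_h>0}\sigma_h\Bigl(\frac1{\tau_h}-1\Bigr)
=\sum_{i>z}s_i\Bigl(\frac1{t_i}-1\Bigr).\qquad∎
$$

### 2.3. The sweep policy

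Fix an $\varepsilon$-atomic instance with $m$ atoms, and parameters $\gamma>1$ and $\kappa\in(0,1)$. Each atom $a$ has an *entry* event at level $w_a$ and an *exit* event at level $\gamma w_a$. Sort the $2m$ events by level, breaking ties in a fixed way. Denote their levels by $\ell_1\le\dots\le\ell_{2m}$, and put $\ell_0=0$.

After event $j$, the sweep has a random set $L_j$ of *live* atoms. Let $W_j$ be the set of active atoms that have not yet entered, and let $S_j=L_j+W_j$. The sweep also uses a deterministic *reserved subspace* $Z_j$, which plays the role of a threshold.

> **Algorithm 1: The sweep**
>
> Set $L_0=\varnothing$, and let $Z_0$ be a $\kappa$-minimizer for $S_0$. For $j=1,\dots,2m$:
>
> 1. If event $j$ is the entry of an active atom $a$, scan $L_{j-1}\cup\{a\}$ **in arrival order**. Keep an atom if it lies outside the span of $Z_{j-1}$ and the atoms kept before it. Let $L_j$ be the set kept.
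> 2. If event $j$ is the exit of an atom $a\in L_{j-1}$, mark $a$ as *accepted* and set $L_j=L_{j-1}\setminus\{a\}$.
> 3. In all other cases, set $L_j=L_{j-1}$.
> 4. Let $Z_j\subseteq Z_{j-1}$ be a $\kappa$-minimizer for $S_j$.

Step 4 is possible by Lemma 1, because $S_j\subseteq S_{j-1}$. It uses only the *distribution* of $S_j$, which is determined by the instance and by $Z_0,\dots,Z_{j-1}$. All reserved subspaces are therefore fixed before any atom is observed. Since $S_{2m}=0$ and $\kappa<1$, we have $Z_{2m}=0$.

Let $A$ be the accepted set, and let $A_j\subseteq A$ consist of the accepted atoms that exit after event $j$.

**Lemma 4.** *The sweep has the following properties.*

*(i) Whether $a\in A$ depends only on the activity of the atoms arriving no later than $a$.*

*(ii) The random sets $L_j$ and $W_j$ are independent of each other.*

*(iii) The vectors of $L_j$ are linearly independent modulo $Z_j$.*

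*(iv) $Z_j+A_j=Z_j+S_j$.*

*Proof.* (i) Let $P$ be a prefix of the arrival order. The scan follows the arrival order, so by induction on $j$ the set $L_j\cap P$ depends only on the activity of the atoms in $P$.

(ii) The set $L_j$ depends only on atoms that have entered, and $W_j$ only on the others.

(iii) The scan produces a set that is independent modulo $Z_{j-1}$. Removing atoms or shrinking the reserved subspace preserves this property.

(iv) We use backward induction, starting from $A_{2m}=\varnothing$ and $S_{2m}=0$. Since $Z_{j+1}\subseteq Z_j$, the claim for $j+1$ gives $Z_j+A_{j+1}=Z_j+S_{j+1}$. If event $j+1$ is an entry, then $A_j=A_{j+1}$, and the scan preserves the span modulo $Z_j$. If it is an exit, then $A_j$ and $S_j$ arise from $A_{j+1}$ and $S_{j+1}$ by adding the same atom, or nothing. ∎

By (i), the set $A$ can be selected online. When an atom arrives, we run Steps 1–3 with all later atoms treated as inactive, and accept the atom if the sweep does. If it closes a circuit with the held set, we cancel a least valuable atom of that circuit. Should that be the new atom itself, we count it as accepted and immediately cancelled, which only understates the reward. We call this the *sweep policy*. It ends with a maximum-value basis of $A$.

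### 2.4. Analysis of the sweep policy

**Lemma 5 (One Level).** *Fix $j$, and put $z_j=\dim Z_j$, $s_i=k_i(S_j)$ and $t_i=k_i(W_j)$. Then*

$$
\mathbb E\bigl[r(A_j)-|L_j|\bigr]\ \ge\ (1-\kappa)z_j+\sum_{i>z_j}s_i\Bigl(\frac1{t_i}-1\Bigr)-\varepsilon d .
$$

*Moreover, $s_i\le\kappa$ for $i\le z_j$, and $\kappa\le s_i\le t_i$ for $i>z_j$.*

*Proof.* The last sentence follows from (3) and Lemma 2(i). By Lemma 4(iii) and (iv),
$$r(Z_j+A_j)=z_j+|L_j|+r(W_j\mid Z_j+L_j).$$
Thus

$$
r(A_j)-|L_j|=z_j+r(W_j\mid Z_j+L_j)-r(Z_j\mid A_j). \tag{7}
$$

By Lemma 4(ii), we can bound the middle term with Lemma 3. It remains to show that $\mathbb E\,r(Z_j\mid A_j)\le(\kappa+\varepsilon)z_j$.

We telescope along $Z_j\supseteq\dots\supseteq Z_{2m}=0$. For $h\ge j$ we have $A_j\supseteq A_{h+1}$, so Lemma 4(iv) gives

$$
r(Z_j\mid A_j)=\sum_{h=j}^{2m-1}r(Z_h\mid Z_{h+1}+A_j)\le\sum_{h=j}^{2m-1}r(Z_h\mid Z_{h+1}+S_{h+1}).
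$$

The $h$th term on the right is always at most $z_h-z_{h+1}$. Also, $S_{h+1}=S_h$ unless the atom of event $h+1$ is active, which has probability at most $\varepsilon$. The expectation of this term is therefore at most

$$
K_{S_h}(Z_h)-K_{S_h}(Z_{h+1})+\varepsilon(z_h-z_{h+1})\le(\kappa+\varepsilon)(z_h-z_{h+1}),
$$

because $Z_h$ is a $\kappa$-minimizer for $S_h$. Summing over $h$ completes the proof. ∎

We can now remove the matroid from the problem.

**Proposition 2 (Reduction to a Scalar Inequality).** *Let $f>0$ and $\gamma=1+f$. Suppose that $\kappa\in(0,1)$, $\theta>0$, and a nonincreasing function $N:[0,1]\to[0,\infty)$ with $N(1)=0$ satisfy*

$$
1-\kappa+N(\kappa)\ \ge\ \theta+\gamma N(0), \tag{A}
$$

$$
s\Bigl(\frac1t-1\Bigr)+N(s)\ \ge\ \theta(1-t)+\gamma N(t)\qquad\text{for all }\kappa\le s\le t\le1. \tag{B}
$$

*Then $\mathrm{ALG}\ge\theta\cdot\mathrm{OPT}$ on every linear matroid.*

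*Proof.* Run the sweep policy on an $\varepsilon$-atomic instance with values at most $\bar w$. Let $H$ be the maximum-value basis of $A$ held at the end. The net reward is

$$
\gamma\, w(H)-f\,w(A)=\int_0^\infty\Bigl(r(\{a\in A:\gamma w_a>v\})-\bigl|\{a\in A:w_a<v<\gamma w_a\}\bigr|\Bigr)\,dv. \tag{8}
$$

Here we used the greedy formula for $w(H)$ and the fact that the interval $(w_a,\gamma w_a)$ has length $fw_a$. Call the integrand $G(v)$.

Fix $v\in(\ell_j,\ell_{j+1})$. The first set in (8) is $A_j$. The second is contained in $L_j$, since an accepted atom stays live from entry to exit. So $G(v)\ge r(A_j)-|L_j|$, and Lemma 5 applies.

For $i\le z_j$, condition (A) and the monotonicity of $N$ give
$$1-\kappa\ge\theta(1-t_i)+\gamma N(t_i)-N(s_i).$$
For $i>z_j$, condition (B) gives the same lower bound on $s_i(1/t_i-1)$. Hence

$$
\mathbb E\,G(v)\ge\sum_{i=1}^d\bigl(\theta(1-t_i)+\gamma N(t_i)-N(s_i)\bigr)-\varepsilon d .
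$$

Define $\Phi(v)=\sum_iN(k_i(R_v))$, which vanishes for $v\ge\bar w$. We have $W_j=R_v$ and $L_j\cup W_j\subseteq R_{v/\gamma}$. Lemma 2(i) then gives $\sum_iN(s_i)\le\Phi(v/\gamma)$. Together with (2), this yields

$$
\mathbb E\,G(v)\ \ge\ \theta\,\mathbb E\,r(R_v)+\gamma\,\Phi(v)-\Phi(v/\gamma)-\varepsilon d. \tag{9}
$$

For $v>\ell_{2m}$, inequality (9) is trivial. Now integrate it over $(0,\gamma\bar w)$. The two terms involving $\Phi$ cancel by a change of variables. By (1), the policy earns at least $\theta$ times the prophet value, minus $\varepsilon d\gamma\bar w$.

For a general instance, Proposition 1 gives $\mathrm{ALG}\ge\theta(\mathrm{OPT}-\delta)-\varepsilon d\gamma\bar w$. Let $\varepsilon\to0$ and then $\delta\to0$. ∎

### 2.5. Solving the scalar inequality: Proof of Theorem 1

Let $f\ge5/3$ and $c=f/(1+f)$, so that $\gamma=1/(1-c)$. Choose

$$
\theta=\frac1{1+c}=\frac{1+f}{1+2f},\qquad \kappa=\theta c^2,\qquad
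N(t)=\begin{cases}\theta(1-c)^2,&t\le\kappa,\\ (\sqrt\theta-\sqrt t)^2,&\kappa\le t\le\theta,\\ 0,&t\ge\theta.\end{cases}
$$

The function $N$ is continuous and nonincreasing. Since $c\ge5/8$, we have $c(1+c)>1$, that is, $\theta<c$. Both sides of (A) equal $\theta(2-c)$, so it remains to check (B).

If $s\ge\theta$, then $N(s)=N(t)=0$ and (B) reads $(1-t)(s/t-\theta)\ge0$, which holds. If $\kappa\le s\le\theta$, then

$$
s\Bigl(\frac1t-1\Bigr)+N(s)-\theta(1-t)=\frac{(\sqrt s-t\sqrt\theta)^2}{t}.
$$

This proves (B) when $t\ge\theta$.

In the remaining case $\kappa\le s\le t\le\theta$, we have $\sqrt s-t\sqrt\theta\ge\sqrt\theta\,(c-t)\ge0$. It therefore suffices to prove

$$
\sqrt\theta\,(c-t)\ge\sqrt{\gamma t}\,\bigl(\sqrt\theta-\sqrt t\bigr).
$$

Substitute $t=\theta x^2$ with $x\in[c,1]$, and put $a=\sqrt{\theta/\gamma}=(1+2f)^{-1/2}$. The inequality becomes

$$
g(x):=(1-a)x^2-x+ac(1+c)\ge0 .
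$$

*The case of $f\ge4$.* Here $c\ge4/5$ and $a\le1/3$, so $g'(c)=2(1-a)c-1>0$. Also $g(c)=c\,(a-1/\gamma)\ge0$, because $1+2f\le\gamma^2$. By convexity, $g\ge0$ on $[c,1]$.

*The case of $5/3\le f\le4$.* We show that the discriminant of $g$ is negative, that is, $4a(1-a)c(1+c)>1$. Since $c=(1-a^2)/(1+a^2)$, this is equivalent to

$$
P(a):=7a^4-8a^3-10a^2+8a-1>0\qquad\text{for }\tfrac13\le a\le\sqrt{3/13}.
$$

We have $P''(a)=84a^2-48a-20<0$ on $[0,1/2]$, so it is enough to check the endpoints. They give

$$
P(1/3)=\frac{28}{81}>0,\qquad P\bigl(\sqrt{3/13}\bigr)=\frac{1040\sqrt{3/13}-496}{169}>0,
$$

where the last inequality uses $\sqrt{3/13}>0.48$.

Conditions (A) and (B) hold, and Proposition 2 proves Theorem 1. ∎

## 3. Worst-Case Instances

**Theorem 2 (Optimal Competitive Ratio – Upper bound; Ekbatani et al. 2024).** *No online policy has a competitive ratio above $\frac{1+f}{1+2f}$, even in rank one.*

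*Proof.* Let $X_1=1$, and let $X_2$ equal $1+f$ with probability $1/(1+f)$ and $0$ otherwise. A policy that accepts $X_1$ gains nothing from a swap. A policy that rejects it earns at most $\mathbb E X_2=1$. So $\mathrm{ALG}=1$, while $\mathrm{OPT}=\frac{1+2f}{1+f}$. ∎

Theorems 1 and 2 together prove Main Result I. We add two observations on the limits of the available methods.

*The ex-ante relaxation is too weak.* This relaxation requires feasibility only in expectation. Let $f\ge5/3$. In the instance above, replace $X_2$ by $m$ independent variables, each equal to $1+f$ with probability $p$ and $0$ otherwise, where $(1-p)^m=f/(1+f)$. We still have $\mathrm{ALG}=1$.

The relaxation can take every large value and take $X_1$ with probability $1-mp$. This earns $1+fmp$, which tends to $1+f\ln(1+1/f)$. No ratio above $1/(1+f\ln(1+1/f))$ is therefore possible against this benchmark. For large $f$ this bound is $\frac12+\frac1{8f}+O(f^{-2})$, whereas Theorem 1 gives $\frac12+\frac1{4f+2}$.

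*The range $f\ge5/3$ nearly exhausts Proposition 2.* Suppose that (A) and (B) hold with $\theta=1/(1+c)$, where $c=f/(1+f)$. Condition (A) gives $1-\kappa\ge\theta+fN(\kappa)$, and in particular $\kappa\le c$. Condition (B) at $(s,t)=(\kappa,c)$ gives
$$fN(\kappa)\ge\theta c-\kappa+f\gamma N(c).$$
Together these force $N(c)=0$. Condition (B) with $s=c$ and $t\to1$ then forces $c\ge\theta$. This means $f\ge(1+\sqrt5)/2\approx1.618$.

## 4. The Prophet Region for Bounded Values

The same sweep gives a sharp result when cancellation is forbidden.

**Theorem 3.** *Suppose that decisions are irrevocable and all values lie in $[0,1]$. On every linear matroid of rank $d$, the quantities $x=\mathrm{ALG}/d$ and $y=\mathrm{OPT}/d$ satisfy $y\le2x-x^2$. For every $d$ and every $x\in[0,1]$, some instance attains equality.*

*Proof.* Fix $b\in(0,1]$ and an $\varepsilon$-atomic instance with $m$ atoms and values at most $1$. Run the sweep with $\kappa=b/2$, and with $\gamma$ so large that all entries precede all exits. Then $A=L_m$ is independent, so the policy never cancels.

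For $j<m$ and $v\in(\ell_j,\ell_{j+1})$, we have $A_j=A$, and every accepted atom of value below $v$ lies in $L_j$. Hence $|A\cap R_v|\ge r(A_j)-|L_j|$.

For $t\in[0,1]$, let
$$\psi(t)=\frac{1-t-(1-b)^2}{2b}.$$
Then $1-\kappa=\psi(0)\ge\psi(t)$. For $t>0$ we also have

$$
\kappa\Bigl(\frac1t-1\Bigr)-\psi(t)=\frac{(t-b)^2}{2bt}\ge0 .
$$

So the $i$th contribution in Lemma 5 is at least $\psi(t_i)$. By (2),

$$
\mathbb E\,|A\cap R_v|\ge\frac{\mathbb E\,r(R_v)-(1-b)^2d}{2b}-\varepsilon d .
$$

This inequality is trivial when $v$ exceeds every value. Integrate it over $v\in(0,1)$, apply Proposition 1, and let $\varepsilon,\delta\to0$. We obtain $y\le2bx+(1-b)^2$ for every $b\in(0,1]$. If $x<1$, the choice $b=1-x$ gives $y\le2x-x^2$. If $x=1$, the claim follows from $y\le1$.

For tightness, take the direct sum of $d$ copies of the classic rank-one instance in which $X_1=x$ and $X_2$ is Bernoulli with mean $x$. Each copy has online value $x$ and prophet value $2x-x^2$. ∎

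Since $x-x^2\le1/4$, with equality at $x=1/2$, this proves Main Result II.

## 5. Conclusion

We determined the optimal prophet inequality with cancellation costs for linear matroids when $f\ge5/3$, and showed that it equals the single-item ratio. The same argument gives the exact prophet region for bounded values. In both cases, the quantiles of a random subspace reduce the matroid problem to an inequality between real numbers.

*Future research:* We conjecture that the single-item ratio $\alpha(f)$ holds for every matroid and every $f$. Two obstacles remain. Below the golden ratio, Section 3 shows that Proposition 2 cannot certify $\frac{1+f}{1+2f}$, and we expect that the swap margin must then depend on the quantile. For non-representable matroids, Lemmas 1 and 3 need a substitute for intersections of subspaces, which need not be spanned by elements of the matroid. It would also be useful to find an efficient, order-agnostic policy with the same guarantee.
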